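\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nh}{N_{\mathfrak{g}}(\mathfrak{h})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Minimal submanifolds with symmetry]{Minimal submanifolds with symmetry in\\ symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete minimal submanifold of a symmetric space of noncompact type whose orbit space has sublinear volume growth is fibred by congruent minimal orbits of its connected symmetry group. In rank one, we also prove that a proper minimal submanifold with the ideal boundary of a homogeneous submanifold of the same dimension is homogeneous. The growth condition in the first result and the rank condition in the second are optimal.
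\end{abstract}
\maketitle

\section{Introduction}

By a submanifold of a Riemannian manifold $M$ we mean an isometric immersion $\iota\colon S\to M$ with $S$ connected. A symmetry of $S$ is a pair formed by an isometry of $S$ and an isometry of $M$ that are intertwined by $\iota$. The symmetries form a Lie group $\Sym(S)$ acting properly on $S$, and $S$ is (extrinsically) homogeneous when this action is transitive.

Cidre-D\'iaz and Dom\'inguez-V\'azquez~\cite{CD} recently determined the minimal homogeneous submanifolds of the complex hyperbolic space $\C H^n$. We show that homogeneity, the hypothesis of their theorem, follows from much weaker assumptions, and that this happens in every symmetric space of noncompact type.

If $\Gamma$ is a closed subgroup of $\Sym(S)$, its principal orbits form a Riemannian manifold that is open and dense in $S/\Gamma$. Let $\mathcal V(r)$ be the volume of the part of this manifold lying within distance $r$ of a fixed point of $S/\Gamma$. We say that $S/\Gamma$ has \emph{sublinear growth} if $\liminf_{r\to\infty}\mathcal V(r)/r=0$. This holds if $S/\Gamma$ is compact or has finite volume.

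\begin{theorem}\label{th:short}
Let $S$ be a complete minimal submanifold of a symmetric space of noncompact type. If $S/\Gamma$ has sublinear growth for some connected closed subgroup $\Gamma$ of $\Sym(S)$, then $S$ is homogeneous.
\end{theorem}

There is no restriction on the cohomogeneity or on the orbit types. Linear growth is not enough in any such space other than $\R H^2$ (Remark~\ref{rem:sharp}).

The general theory of invariant minimal submanifolds is due to Hsiang and Lawson~\cite{HL}. For transitive groups, Di Scala~\cite{DS} and Di Scala and Olmos~\cite{DSO} proved that only totally geodesic examples occur in $\R^n$ and $\R H^n$. Alekseevsky and Di Scala~\cite{ADS} studied minimal orbits in symmetric spaces of noncompact type, and~\cite{CD} settled the case of $\C H^n$. In higher rank, parabolic subgroups provide many homogeneous examples~\cite{Tamaru}, \cite{DVSL}, and the canonical extension of Dom\'inguez-V\'azquez~\cite{DV} turns a minimal submanifold of a boundary component into one of the whole space. Our main theorem, which allows disconnected groups, is a converse to a more general form of that construction.

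Let $M=G/K$ be a symmetric space of noncompact type, where $G$ is the identity component of the isometry group. Let $\g g=\g k\oplus\g p$ and $\theta$ be the Cartan decomposition and involution at a base point $o$. Denote by $\Q$ the invariant form on $\g g$ that is a multiple of the Killing form on each simple ideal and induces the metric on $\g p\cong T_oM$. For a subspace $\g u\subset\g g$ with orthonormal basis $\{Y_i\}$ for the inner product $-\Q(\theta\,\cdot,\cdot)$, put
\[
Z_{\g u}=\sum_i[\theta Y_i,Y_i]\in\g p.
\]
We call a subalgebra $\g h\subset\g g$ \emph{admissible} if $\g h=\g r\oplus\g u$, where $\g r$ is a $\theta$-invariant subalgebra, $\g u$ is an ideal of $\g h$, the vector $Z_{\g u}$ lies in the center of $\g r$, and all eigenvalues of $\ad Z_{\g u}$ on $\g u$ are positive. The case $\g u=0$ is allowed. If $H\subset G$ is the connected subgroup with Lie algebra $\g h$, we set
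\begin{equation}\label{eq:WC}
W_{\g h}=H\cdot o,\qquad C_{\g h}=\exp(\g c)\cdot o,\qquad \g c=\{\xi\in\g p:[\xi,\g h]\subset\g h,\ \Q(\xi,\g h)=0\}.
\end{equation}
The submanifold $C_{\g h}$ is totally geodesic. For admissible $\g h$, the \emph{extension} of a submanifold $\iota_0\colon S_0\to C_{\g h}$ is the immersion
\[
W_{\g h}\times S_0\to M,\qquad (h\cdot o,q)\mapsto h\cdot\iota_0(q),
\]
with the induced metric (see \S~\ref{subsec:ext}). We write $\Sym^0(S)$ for the identity component of $\Sym(S)$.

\begin{theorem}\label{th:main}
Let $S$ be a complete minimal submanifold of a symmetric space $M$ of noncompact type. Assume that $S/\Gamma$ has sublinear growth for some closed subgroup $\Gamma$ of $\Sym(S)$. Then $S$ is congruent to the extension $W_{\g h}\times S_0$ of a complete minimal submanifold $S_0$ of $C_{\g h}$, for an admissible subalgebra $\g h$, in such a way that:
\begin{enumerate}
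\item[(a)] The orbits of $\Sym^0(S)$ are the fibres $W_{\g h}\times\{q\}$. They are mutually congruent, minimal in $M$, and diffeomorphic to a Euclidean space.
\item[(b)] The discrete group $\Sym(S)/\Sym^0(S)$ acts properly and isometrically on $S_0$, with quotient $S/\Sym(S)$.
\end{enumerate}
Conversely, for every admissible $\g h$, the extension of any complete minimal submanifold of $C_{\g h}$ is complete and minimal.
\end{theorem}

The homogeneous case is the one in which $S_0$ is a point. We do not list the possible $S_0$, which include universal covers of closed minimal submanifolds of locally symmetric spaces, nor the admissible subalgebras in higher rank.

In rank one the answer is explicit, and one can even dispense with symmetries altogether. Let $\g g=\g k\oplus\g a\oplus\g g_\alpha\oplus\g g_{2\alpha}$ be an Iwasawa decomposition. Given real subspaces $\g v\subset\g g_\alpha$ and $\g z\subset\g g_{2\alpha}$ with $[\g v,\g v]\subset\g z$, let $W_{\g v,\g z}$ be the orbit through $o$ of the connected group with Lie algebra $\g a\oplus\g v\oplus\g z$. It is minimal. We denote by $\partial_\infty S$ the set of accumulation points of $\iota(S)$ in the sphere at infinity $M(\infty)$.

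\begin{theorem}\label{th:rank1}
Let $S$ be a complete minimal submanifold of positive dimension of $\R H^n$, $\C H^n$, $\mathbb HH^n$ or $\mathbb OH^2$. The following are equivalent:
\begin{enumerate}
\item $S$ is congruent to some $W_{\g v,\g z}$.
\item $S$ is homogeneous.
\item $\Sym^0(S)$ acts nontrivially on $S$, and $S/\Gamma$ has sublinear growth for some closed subgroup $\Gamma$ of $\Sym(S)$.
\item $S$ is properly immersed and $\partial_\infty S\subset\partial_\infty\Sigma$ for some homogeneous submanifold $\Sigma$, not necessarily minimal, with $\dim\Sigma\leq\dim S$.
\end{enumerate}
\end{theorem}

In $\C H^n$, either $\g z=0$ and $\g v$ is totally real, or $\g z=\g g_{2\alpha}$ and $\g v$ is arbitrary. The equivalence of (1) and (2) is then \cite[Theorem~2]{CD}, which we do not use. In every space of higher rank, (4) fails to imply (2) (Remark~\ref{rem:sharp}).

Theorem~\ref{th:main} is an extrinsic counterpart of the rigidity theorem of B\"ohm and Lafuente~\cite{BL} for Einstein manifolds with a compact smooth orbit space. From them we take the strategy of applying the divergence theorem to a modified logarithmic volume of the orbits. The main new ingredient is Proposition~\ref{prop:F}. It attaches to an arbitrary subalgebra of $\g g$ a convex function $F$, a variant of the Kempf--Ness function~\cite{KN}, such that $e^F$ dominates the volume density of the orbits and $e^{-F}$ is superharmonic on every invariant minimal submanifold.

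The implication (4)$\Rightarrow$(1) uses the distance function as a barrier, as in the uniqueness theorems for minimal submanifolds of small curvature of Uhlenbeck~\cite{Uhlenbeck}, Huang, Lowe and Seppi~\cite{HLS}, and Bronstein~\cite{Bronstein}. The first two works concern real hyperbolic spaces. The third allows pinched curvature $\leq-1$, but requires the second fundamental form to be smaller than $1$, which fails for the Lohnherr hypersurface of $\C H^n$, for example.

Section~\ref{sec:prelim} introduces the function $F$, a divergence theorem on the orbit space, and the extensions. The three theorems are proved in Section~\ref{sec:proofs}, which ends with examples.

\section{Preliminary results}\label{sec:prelim}

We set up notation in \S~\ref{subsec:notation} and construct $F$ in \S~\ref{subsec:F}. The growth hypothesis enters only through \S~\ref{subsec:int}. The converse part of Theorem~\ref{th:main} is proved in \S~\ref{subsec:ext}.

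\subsection{Killing fields}\label{subsec:notation}
For $x\in M$, let $\g g=\g k_x\oplus\g p_x$ and $\theta_x$ be the Cartan decomposition and involution at $x$, and consider the inner product $(X,Y)_x=-\Q(\theta_xX,Y)$ on $\g g$. We identify $T_xM$ with $\g p_x$. The Killing field $X^*$ induced by $X\in\g g$ then takes the value $X^*_x=\frac12(X-\theta_xX)$, and the metric of $M$ satisfies
\begin{equation}\label{eq:metric}
2\langle X^*_x,Y^*_x\rangle=(X,Y)_x+\Q(X,Y).
\end{equation}
We write $\g h\cdot x=\{X^*_x:X\in\g h\}$, and $\g h^\perp$ always denotes the $\Q$-orthogonal space of $\g h$.

Every isometry $g$ of $M$ preserves $\Q$, and $(X,Y)_{gx}=(\Ad(g^{-1})X,\Ad(g^{-1})Y)_x$. For $\xi\in\g p_x$, the map $\ad\xi$ is self-adjoint for $(\cdot,\cdot)_x$, so $(X,Y)_{\exp(t\xi)x}=(e^{-2t\ad\xi}X,Y)_x$. Let $D$ be the Levi-Civita connection and $\nabla$ the gradient of $M$. Since $D_{X^*}X^*=-\frac12\nabla|X^*|^2$, differentiating \eqref{eq:metric} gives
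\begin{equation}\label{eq:DXX}
\langle D_{X^*}X^*,\xi\rangle=\tfrac12([\xi,X],X)_x,\qquad \xi\in\g p_x.
\end{equation}
Consequently, if $\phi$ is a smooth function on $M$ and $X^*\phi$ is constant, then at $x$
\begin{equation}\label{eq:HessXX}
2\Hess\phi(X^*,X^*)=-([\nabla\phi,X],X)_x.
\end{equation}

Let $\iota\colon S\to M$ be a complete submanifold. We view $T_qS$ inside $\g p_{\iota(q)}$ and omit $\iota$ when restricting functions. The gradient, divergence and Laplacian of $S$ are written $\nabla^S$, $\dv$ and $\Delta$. If $S$ is minimal, then $\Delta\phi=\tr_{TS}\Hess\phi$. As Killing fields of $S$ are complete, the Lie algebra of $\Sym(S)$ is identified with
\[
\g{sym}(S)=\{X\in\g g: X^*_{\iota(q)}\in T_qS\text{ for all }q\in S\}.
\]
For a subalgebra $\g h\subset\g{sym}(S)$, let $\D^{\g h}_q$ be the orthogonal complement of $\g h\cdot\iota(q)$ in $T_qS$.

\subsection{The convex function of a subalgebra}\label{subsec:F}
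Let $\g h\subset\g g$ be any subalgebra, with normalizer $\Nh$. Fix a basis of $\g h$, in which determinants of bilinear forms will be computed. For $x\in M$, let $T_x$ be the self-adjoint endomorphism of $\g h$ with $\Q=(T_x\cdot,\cdot)_x$ on $\g h$. We define
\[
b_x=(|T_x|\,\cdot,\cdot)_x,\qquad F_{\g h}(x)=\tfrac12\log\det\bigl((\cdot,\cdot)_x|_{\g h}+b_x\bigr),
\]
with $F_{\g h}=0$ if $\g h=0$. The kernel $\g h\cap\g h^\perp$ of $T_x$ does not depend on $x$, so $|T_x|$ and $F_{\g h}$ are smooth in $x$.

\begin{proposition}\label{prop:F}
Let $F=F_{\g h}$ and $x\in M$. Let $\{X_i\}$ be a $(\cdot,\cdot)_x$-orthonormal basis of $\g h$ with $T_xX_i=\beta_iX_i$.
\begin{enumerate}
\item[(a)] If an isometry $g$ normalizes $\g h$, then $F\circ g=F-\log\lvert\det(\Ad(g)|_{\g h})\rvert$. Thus $g$ preserves $\nabla F$, and $X^*F=-\tr(\ad X|_{\g h})$ for $X\in\Nh$.
\item[(b)] For $\xi\in\g p_x$ we have $\displaystyle dF(\xi)=-\sum_i\frac{([\xi,X_i],X_i)_x}{1+|\beta_i|}$. In particular, $|\nabla F|$ is bounded.
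\item[(c)] For $\xi\in\g p_x$ we have $\Hess F(\xi,\xi)\geq0$, and equality implies $\xi\in\Nh$.
\item[(d)] If $\phi$ is smooth and convex, and $X^*\phi$ is constant for each $X\in\g h$, then $\langle\nabla\phi,\nabla F\rangle\leq\tr_{\g h\cdot x}\Hess\phi$ at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The forms $(\cdot,\cdot)_{gx}$ and $b_{gx}$ are the pullbacks of $(\cdot,\cdot)_x$ and $b_x$ by $\Ad(g^{-1})$.

(b) and (c). On $\bar{\g h}=\g h/(\g h\cap\g h^\perp)$, the form $b_x$ is an inner product. There $\Q=b_x(J_x\cdot,\cdot)$, where $J_x$ is the self-adjoint involution with $J_x\bar X_i=\operatorname{sgn}(\beta_i)\bar X_i$. Along the geodesic $x_t=\exp(t\xi)x$, write $b_{x_t}=b_x(e^{-2\eta(t)}\cdot,\cdot)$, where $\eta(t)$ is a smooth curve of $b_x$-self-adjoint endomorphisms of $\bar{\g h}$ with $\eta(0)=0$. Since $J_{x_t}=e^{2\eta(t)}J_x$ is an involution, we have $J_xe^{2\eta(t)}J_x=e^{-2\eta(t)}$. Hence $\eta(t)$ anticommutes with $J_x$, and
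\begin{equation}\label{eq:eta}
b_x(\eta(t)\bar X_i,\bar X_i)=0\qquad\text{for all $i$ and $t$}.
\end{equation}
Equip $\g g\oplus\bar{\g h}$ with the inner product $(\cdot,\cdot)_x\oplus b_x$. Let $P$ be the orthogonal projection onto the graph $\widehat{\g h}=\{(X,\bar X):X\in\g h\}$, which has the orthonormal basis $(X_i,\bar X_i)/\sqrt{1+|\beta_i|}$. The endomorphism $E(t)=(t\ad\xi)\oplus\eta(t)$ is self-adjoint. Expanding to second order, with $\|\cdot\|$ the Hilbert--Schmidt norm, we get
\begin{align*}
F(x_t)-F(x)&=\tfrac12\log\det\bigl(Pe^{-2E(t)}|_{\widehat{\g h}}\bigr)\\
&=-\tr(PE(t)P)+\tr(PE(t)^2P)-\tr\bigl((PE(t)P)^2\bigr)+O(t^3)\\
&=-t\sum_i\frac{([\xi,X_i],X_i)_x}{1+|\beta_i|}+t^2\|(1-P)E'(0)P\|^2+O(t^3),
\end{align*}
where the last step uses \eqref{eq:eta}. This proves the formula in (b) and the convexity of $F$. The gradient is bounded because the operator norm of $\ad\xi$, for unit $\xi\in\g p_x$, has a bound independent of $x$. If $\Hess F(\xi,\xi)=0$, then $E'(0)$ preserves $\widehat{\g h}$, and so $[\xi,\g h]\subset\g h$.

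(d) By (b) and \eqref{eq:HessXX},
\[
\langle\nabla\phi,\nabla F\rangle=\sum_i\frac{2}{1+|\beta_i|}\Hess\phi(X_i^*,X_i^*).
\]
By \eqref{eq:metric}, the vectors $X_i^*$ are mutually orthogonal at $x$, with $|X_i^*|^2=\frac12(1+\beta_i)\leq\frac12(1+|\beta_i|)$. As $\Hess\phi\geq0$, the claim follows.
\end{proof}

Let $S$ be complete and minimal, $\g h\subset\g{sym}(S)$ a subalgebra, and $\phi$ as in (d). Splitting the trace that gives $\Delta\phi$, we obtain the basic inequality
\begin{equation}\label{eq:key}
\Delta\phi-\langle\nabla\phi,\nabla F_{\g h}\rangle\geq\tr_{\D^{\g h}}\Hess\phi\geq0\qquad\text{on }S.
\end{equation}
For $\phi=F=F_{\g h}$ it yields
\begin{equation}\label{eq:super}
-e^{F}\Delta e^{-F}=\Delta F-|\nabla^SF|^2\geq|\nabla F-\nabla^SF|^2+\tr_{\D^{\g h}}\Hess F\geq0.
\end{equation}
We say that $\g h$ is \emph{harmonic} if $e^{-F_{\g h}}$ is harmonic on $S$.

\subsection{Integration over the orbit space}\label{subsec:int}
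Part (b) of the next lemma is an equivariant version of Karp's divergence theorem~\cite{Karp}. For the standard facts on proper actions that we use, see~\cite[Chapter~2]{DK}.

\begin{lemma}\label{lem:div}
Let $S$ be complete, and let $\Gamma\subset\Sym(S)$ be a closed subgroup with Lie algebra $\g h$. Let $Y$ be a smooth $\Gamma$-invariant vector field on $S$, and put $u=\dv Y-YF_{\g h}$. Then $u=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $Y$ is tangent to the $\Gamma$-orbits.
\item[(b)] $Y$ is bounded, $u\geq0$, and $S/\Gamma$ has sublinear growth.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=F_{\g h}$ and $\delta(\gamma)=\lvert\det(\Ad(\gamma)|_{\g h})\rvert$. Let $d\gamma$ be the left Haar measure of $\Gamma$ normalized by the fixed basis of $\g h$. Its image under inversion is the right Haar measure $\delta(\gamma)d\gamma$. By Proposition~\ref{prop:F}(a), the function $u$ is invariant, and the measure $m=e^{-F}\mathrm{vol}_S$ satisfies $m(\gamma\Omega)=\delta(\gamma)m(\Omega)$.

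Choose a smooth function $c\geq0$ on $S$ that does not vanish identically on any orbit, and whose support meets the saturation of each compact set in a compact set. After dividing by an invariant function, we may assume that $\int_\Gamma c(\gamma q)\delta(\gamma)\,d\gamma=1$ for all $q$. For a continuous function $w$ with compact support, a change of variables gives
\[
\int_Sc(q)\int_\Gamma w(\gamma q)\delta(\gamma)\,d\gamma\,dm(q)=\int_Sw(q)\int_\Gamma c(\gamma^{-1}q)\,d\gamma\,dm(q)=\int_Sw\,dm.
\]
Let $\chi$ be an invariant Lipschitz function whose support is compact modulo $\Gamma$, and take $w=\chi\,Yc$. Differentiating the normalization of $c$ along $Y$ shows that the inner integral on the left vanishes. Hence $\int_S\chi\,Yc\,dm=0$, and the divergence theorem for $e^{-F}c\chi Y$ reduces to
\begin{equation}\label{eq:parts}
\int_S(\chi u+Y\chi)\,c\,dm=0.
\end{equation}
Let $\rho$ be the distance in $S$ to the orbit used to define $\mathcal V$, and let $\chi_r=\max\{0,1-\rho/r\}$. The support of $\chi_r$ is compact modulo $\Gamma$, because $S$ is complete. In case (a) we take $\chi=\chi_ru$. Then $Y\chi=0$, so $\int_S\chi_ru^2c\,dm=0$ for all $r$, and $u=0$.

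For (b) we compare $c\,dm$ with the volume of the orbit space. Let $q$ lie on a principal orbit, put $x=\iota(q)$, and give $\Gamma$ the left-invariant metric defined by $(\cdot,\cdot)_x$. Its Riemannian measure is at most $e^{F(x)}d\gamma$, since $b_x\geq0$. The orbit map $\Gamma\to\Gamma q$ is a submersion that does not increase lengths. Its fibres are isometric to the compact group $\Gamma_q$ with the metric given by $-\Q$. Their volume $v_0>0$ is independent of $q$, as principal isotropy groups are conjugate. By the coarea formula,
\[
v_0\int_{\Gamma q}c\,e^{-F}\,d\mathrm{vol}_{\Gamma q}\leq e^{F(x)}\int_\Gamma c(\gamma q)\,e^{-F(x)}\delta(\gamma)\,d\gamma=1.
\]
The union of the principal orbits has full measure in $S$, and on it the quotient map is a Riemannian submersion. Therefore $\int_{\{\rho\leq r\}}c\,dm\leq\mathcal V(r)/v_0$. Now \eqref{eq:parts} with $\chi=\chi_r$ gives
\[
0\leq\int_S\chi_ru\,c\,dm\leq\frac{\sup|Y|}{v_0}\cdot\frac{\mathcal V(r)}{r}.
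\]
The integral is nondecreasing in $r$, so it vanishes for all $r$. Thus $uc=0$, and $u=0$ by invariance.
\end{proof}

\subsection{Extensions by admissible subalgebras}\label{subsec:ext}
We use the notation \eqref{eq:WC} for arbitrary subalgebras $\g h$. By the invariance of $\Q$, the space $\g j=\Nh\cap\g h^\perp$ is a subalgebra, so $\g c=\g j\cap\g p$ is a Lie triple system. Let $L\subset G$ be the connected subgroup with Lie algebra $\g l=[\g c,\g c]\oplus\g c$. It normalizes both $\g h$ and $\theta\g h$, and $C_{\g h}=L\cdot o$ is totally geodesic.

\begin{proposition}\label{prop:ext}
Let $\g h=\g r\oplus\g u$ be admissible, $W=W_{\g h}$ and $C=C_{\g h}$.
\begin{enumerate}
\item[(a)] The map $(Y,\eta)\mapsto\exp(Y)\exp(\eta)\cdot o$ is a diffeomorphism from $\g u\times(\g r\cap\g p)$ onto $W$, and $\Psi(h\cdot o,y)=h\cdot y$ defines a proper embedding $\Psi\colon W\times C\to M$.
\item[(b)] For $y\in C$, the orbit $H\cdot y$ is congruent to $W$, minimal, and orthogonal to $C$ at $y$.
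\item[(c)] If $S_0$ is a complete minimal submanifold of $C$, then its extension is complete and minimal, and the projection $W\times S_0\to S_0$ is a Riemannian submersion.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Z=Z_{\g u}$. The eigenvalues of $\ad Z$ are zero on $\g r$, positive on $\g u$ and negative on $\theta\g u$. Hence $\g r=\g h\cap\theta\g h$, $(\g r,\g u)_o=0$ and $\Q(\g h,\g u)=0$. It follows that $[\g c,\g r]\subset\g r\cap\g h^\perp=0$. In particular, $\g c$ commutes with $Z$.

(a) Let $\g n_Z$ be the sum of the positive eigenspaces of $\ad Z$, and let $\g p^Z$ be the centralizer of $Z$ in $\g p$. The horospherical decomposition~\cite[\S~2.17]{Eberlein} states that $(Y,\zeta)\mapsto\exp(Y)\exp(\zeta)\cdot o$ is a diffeomorphism $\g n_Z\times\g p^Z\to M$. We restrict it to the subspace $\g u\times((\g r\cap\g p)\oplus\g c)$. Each $h\in H$ can be written as $\exp(Y)a$, with $Y\in\g u$ and $a$ in the connected group with Lie algebra $\g r$. As $\theta\g r=\g r$, we have $a\cdot o=\exp(\eta)\cdot o$ for some $\eta\in\g r\cap\g p$. For $\xi\in\g c$ we then get $h\exp(\xi)\cdot o=\exp(Y)\exp(\eta+\xi)\cdot o$, which proves both claims.

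(b) By \eqref{eq:metric}, the vectors $\sqrt2\,Y_i^*$ together with an orthonormal basis $\{\eta_j\}$ of $\g r\cap\g p$ form an orthonormal basis of $T_oW$. The invariance of $\Q$ gives
\begin{equation}\label{eq:Z}
\langle Z_{\g u},\xi\rangle=\sum_i([\xi,Y_i],Y_i)_o,\qquad\xi\in\g p.
\end{equation}
So $2\sum_iD_{Y_i^*}Y_i^*=Z$ at $o$ by \eqref{eq:DXX}, while $D_{\eta_j^*}\eta_j^*=0$ at $o$. Since $Z$ is tangent to $W$, the orbit $W$ is minimal. It is orthogonal to $C$ at $o$ because $\Q(\g c,\g h)=0$. For $y=l\cdot o$ with $l\in L$, we have $H\cdot y=l(W)$ and $l(C)=C$.

(c) The group $H$ acts isometrically on $W\times S_0$ and transitively on each fibre, and $\{o\}\times S_0$ is orthogonal to the fibres. Hence the projection is a Riemannian submersion. At $(o,q)$, the mean curvature vector is the normal part of the sum of the mean curvature vectors in $M$ of the fibre and of $S_0$, and both vanish. Finally, a Cauchy sequence lies in $W\times\Omega$ for some compact $\Omega\subset S_0$. Closed balls of some fixed radius centered on $\{o\}\times\Omega$ are compact. By invariance, so are those centered on $W\times\Omega$, and the sequence converges.
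\end{proof}

\section{Proof of the main results}\label{sec:proofs}

In this section $S$ is a complete minimal submanifold of $M$. We first prove that sublinear growth makes $\g{sym}(S)$ harmonic, and then extract Theorem~\ref{th:main} from the equality case of \eqref{eq:key}. In the next two lemmas, $\g h$ is the Lie algebra of a closed subgroup $\Gamma$ of $\Sym(S)$, the point $p\in S$ is arbitrary, and $o=\iota(p)$ is taken as the base point.

\begin{lemma}\label{lem:horizontal}
If $\D^{\g h}_q\subset\Nh$ for all $q\in S$, then $\iota(S)\subset HL\cdot o$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a shortest geodesic of $S$ from $p$ to a given orbit of the identity component of $\Gamma$. It is enough to show that $\iota\circ\sigma$ stays in $L\cdot o$. For $X\in\g h$, the function $\langle\sigma',X^*\rangle$ is constant and vanishes at the endpoint. Thus $\sigma'(t)\in\D^{\g h}_{\sigma(t)}\subset\g j$.

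Write $\iota(\sigma(t))=g(t)\cdot o$, where $g$ is the lift to $G$ with $g(0)=e$ and $g^{-1}g'\in\g p$. Then $g'g^{-1}$ lies in $\g p_{g\cdot o}$, so it equals $\sigma'\in\g j$. Hence $g(t)$ stays in the connected subgroup with Lie algebra $\g j$. It follows that $g^{-1}g'\in\g j\cap\g p=\g c$, and so $g(t)\in L$.
\end{proof}

\begin{lemma}\label{lem:gradient}
Suppose that $\g h$ is harmonic, and let $F=F_{\g h}$. Then $\nabla F$ is tangent to $S$ and $\iota(S)\subset HL\cdot o$. Moreover, $Z=-\nabla F(o)\in\g p$ belongs to $\g{sym}(S)$ and commutes with $\Nh\cap\theta\Nh$.
\end{lemma}

\begin{proof}
By \eqref{eq:super}, $\nabla F$ is tangent to $S$, and $\D^{\g h}$ lies in the kernel of the semidefinite form $\Hess F$. Proposition~\ref{prop:F}(c) and Lemma~\ref{lem:horizontal} give $\iota(S)\subset HL\cdot o$. Since $|\nabla F|^2$ is $H$-invariant, $\Hess F(Z,\g h\cdot o)=0$. As $Z\in T_pS=\g h\cdot o\oplus\D^{\g h}_p$, we get $\Hess F(Z,Z)=0$, and therefore $Z\in\Nh$.

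By Proposition~\ref{prop:F}(a), $\Q(Z,X)=\tr(\ad X|_{\g h})$ for $X\in\Nh$, and this vanishes on brackets of elements of $\Nh$. Let $X\in\Nh\cap\theta\Nh$ and $X'=[Z,X]$. Then $\theta X'\in\Nh$, so
\[
(X',X')_o=-\Q(Z,[X,\theta X'])=0.
\]
Thus $Z$ commutes with $\Nh\cap\theta\Nh$, and in particular with $\g l$.

Finally, let $q\in S$ and write $\iota(q)=hl\cdot o$ with $h\in H$ and $l\in L$. By the invariance of $\nabla F$, the element $\Ad(hl)Z=\Ad(h)Z$ of $Z+\g h$ equals $-\nabla F(\iota(q))\in T_qS$. Hence $Z^*$ is tangent to $S$ at $q$.
\end{proof}

\begin{proposition}\label{prop:harmonic}
Let $\Gamma\subset\Sym(S)$ be a closed subgroup with Lie algebra $\g h'$ such that $S/\Gamma$ has sublinear growth. Put $\g h=\g{sym}(S)$, $F=F_{\g h}$ and $F'=F_{\g h'}$. Then $\g h$ is harmonic. Moreover, along $S$ the field $\nabla F'$ is tangent to the $\Sym(S)$-orbits, and $\Delta F=\langle\nabla F,\nabla F'\rangle$.
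\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:div}(b) to $\Gamma$ three times. The vector fields involved are bounded and $\Gamma$-invariant by Proposition~\ref{prop:F}(a),(b).

First take $Y=\nabla^SF'$. By \eqref{eq:super}, the lemma applies and shows that $\g h'$ is harmonic. By Lemma~\ref{lem:gradient}, used at each point, $\nabla F'$ is tangent to the $\Sym(S)$-orbits.

Next take $Y=\nabla^SF$. By \eqref{eq:key},
\[
\dv Y-YF'=\Delta F-\langle\nabla F,\nabla F'\rangle\geq\tr_{\D^{\g h'}}\Hess F\geq0,
\]
so all these terms vanish. Hence $\D^{\g h}\subset\D^{\g h'}\subset\Nh$. By Lemma~\ref{lem:horizontal}, $\iota(S)$ lies in an orbit of a group normalizing $\g h$, so all $\Sym(S)$-orbits have the same dimension.

We can therefore split $\nabla^SF=Y_1+Y_2$ into smooth $\Sym(S)$-invariant fields, with $Y_1$ tangent and $Y_2$ orthogonal to these orbits. Lemma~\ref{lem:div}(a) for $\Sym(S)$ gives $\dv Y_1=Y_1F=|Y_1|^2$. Since $Y_2F'=0$,
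\[
\dv Y_2-Y_2F'=\Delta F-|Y_1|^2=\bigl(\Delta F-|\nabla^SF|^2\bigr)+|Y_2|^2.
\]
Both summands are nonnegative by \eqref{eq:super}. The third application, with $Y=Y_2$, shows that they vanish. Thus $\g h$ is harmonic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The converse statement is Proposition~\ref{prop:ext}(c). For the direct one, we may assume that $o=\iota(p)$ for some $p\in S$. Let $\g h=\g{sym}(S)$ and $F=F_{\g h}$. By Proposition~\ref{prop:harmonic}, Lemma~\ref{lem:gradient} applies to $\g h$. Consider the ideal $\g u=\g h\cap\g h^\perp$ and its orthogonal complement $\g r$ in $\g h$ for $(\cdot,\cdot)_o$.

\smallskip
\textit{Step 1: $\nabla F_{\g u}=\nabla F$ along $S$, and $\theta\g r\subset\Nh$.}
An isometry normalizing $\g h$ preserves $\g u$ and the nondegenerate form induced by $\Q$ on $\g h/\g u$. Its determinants on $\g h$ and on $\g u$ therefore agree up to sign. By Proposition~\ref{prop:F}(a), $F-F_{\g u}$ is constant on $HL\cdot o$, and hence on $S$. So $\g u$ is harmonic. By \eqref{eq:super}, both gradients are tangent to $S$, and thus they coincide along $S$.

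Now apply \eqref{eq:key} to the subalgebra $\g u$ and the function $\phi=F$. The left-hand side is $\Delta F-|\nabla F|^2=0$, so $\D^{\g u}_p\subset\Nh$ by Proposition~\ref{prop:F}(c). If $X\in\g r$, then $X^*_o\in\D^{\g u}_p$ by \eqref{eq:metric}, and hence $\theta X=X-2X^*_o\in\Nh$.

\smallskip
\textit{Step 2: $\g r=\g h\cap\theta\g h=\g h\cap\theta\Nh$.}
Let $\g s=\g h\cap\theta\Nh$, which contains $\g r$ by Step~1. The subspace
\[
\widetilde{\g h}=\g h+\theta\g s=\g h+(\theta\g h\cap\Nh)
\]
is invariant under $\Ad(L)$. It is also invariant under $\Ad(H)$, since $[\g h,\widetilde{\g h}]\subset\g h$. As $(\theta X)^*_o=-X^*_o$, we have $\widetilde{\g h}\cdot o=\g h\cdot o$. Hence $\widetilde{\g h}\cdot x=\g h\cdot x$ for all $x\in HL\cdot o$, so $\widetilde{\g h}\subset\g{sym}(S)=\g h$. This means that $\g s=\g h\cap\theta\g h$. Then $(\g s,\g u)_o=-\Q(\theta\g s,\g u)=0$, and so $\g s=\g r$.

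\smallskip
\textit{Step 3: $\g h$ is admissible.}
By Step~2, $\g r$ is a $\theta$-invariant subalgebra. By Lemma~\ref{lem:gradient}, $Z=-\nabla F(o)$ lies in $\g h\cap\g p\subset\g r$ and commutes with $\g r$. Since $\Q$ vanishes on $\g u$, Step~1, Proposition~\ref{prop:F}(b) for $\g u$, and the identity \eqref{eq:Z} give $Z=Z_{\g u}$. For $Y\in\g u$, \eqref{eq:HessXX} yields
\[
([Z,Y],Y)_o=2\Hess F(Y^*_o,Y^*_o)\geq0.
\]
If equality holds, then $Y^*_o\in\Nh$, so $\theta Y\in\Nh$, and $Y\in\g r\cap\g u=0$ by Step~2. Thus $\ad Z$ is positive definite on $\g u$.

\smallskip
\textit{Step 4: $S$ is an extension.}
Write $W=W_{\g h}$ and $C=C_{\g h}$. As $\iota(S)\subset H\cdot C$, Proposition~\ref{prop:ext}(a) gives $\iota=\Psi\circ(\iota_1,\iota_2)$ with smooth maps $\iota_1\colon S\to W$ and $\iota_2\colon S\to C$. The map $\iota_1$ is $\Sym^0(S)$-equivariant, hence a submersion. So $S_0=\iota_1^{-1}(o)$ is a closed submanifold of $S$, and $\iota$ maps it into $C$.

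For $w=\exp(Y)\exp(\eta)\cdot o\in W$ as in Proposition~\ref{prop:ext}(a), let $s(w)=\exp(Y)\exp(\eta)$, now computed in $\Sym^0(S)$. Then $(w,q)\mapsto s(w)q$ is a diffeomorphism $W\times S_0\to S$, with inverse $q\mapsto(\iota_1(q),s(\iota_1(q))^{-1}q)$. It identifies $\iota$ with the extension of $S_0$. In particular, $S_0$ is connected, and it is complete because it is closed in $S$.

The mean curvature vector of $S_0$ in $M$ is tangent to $C$ and normal to $S_0$, hence normal to $S$. As the fibres are minimal, it equals the mean curvature vector of $S$. So $S_0$ is minimal.

The fibres are the leaves of the distribution $q\mapsto\g h\cdot\iota(q)$, that is, the orbits of $\Sym^0(S)$. With Proposition~\ref{prop:ext}, this proves (a) and identifies $S_0$ isometrically with $S/\Sym^0(S)$. The proper action of $\Sym(S)$ descends to this quotient, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:short}]
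Write $S=W_{\g h}\times S_0$ as in Theorem~\ref{th:main}, and suppose that $\dim S_0>0$. The function $\psi=(1+d(o,\cdot)^2)^{1/2}$ on $C_{\g h}$ has bounded gradient and positive definite Hessian. Its restriction to $S_0$ thus has positive Laplacian. So does the pullback $\phi$ of this restriction to $S$, because $S\to S_0$ is a Riemannian submersion with minimal fibres. The field $Y=\nabla^S\phi$ is bounded, and it is $\Gamma$-invariant since $\Gamma\subset\Sym^0(S)$. By Proposition~\ref{prop:harmonic}, $YF'=0$. Hence $\dv Y-YF'>0$, which contradicts Lemma~\ref{lem:div}(b).
\end{proof}

\begin{remark}
If $\Gamma$ is discrete, then $F'=0$, and Proposition~\ref{prop:harmonic} gives $|Z|^2=\Delta F=0$. Hence $\g u=0$, and $S$ is the Riemannian product of $S_0$ and the totally geodesic submanifold $W_{\g h}$. This applies to the universal cover of any complete minimal submanifold of finite volume in a manifold covered by $M$.
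\end{remark}

We now turn to rank one, and scale the metric so that the maximum of the sectional curvature is $-1$. Let $\g n=\g g_\alpha\oplus\g g_{2\alpha}$. We identify $M$ with the Iwasawa group $AN$, endowed with a left-invariant metric for which $\g a$, $\g g_\alpha$ and $\g g_{2\alpha}$ are orthogonal. Then $\g a$ is spanned by a unit vector $B$ with $\alpha(B)=1$, and $|[V,V']|\leq2|V||V'|$ for $V,V'\in\g g_\alpha$; see~\cite{BTV}, where the metric is four times ours.

Let $\infty\in M(\infty)$ be the point fixed by $AN$. Its stabilizer has Lie algebra $\g k_0\oplus\g a\oplus\g n$, where $\g k_0$ is the centralizer of $\g a$ in $\g k$. The map $(n,t)\mapsto n\exp(tB)\cdot o$ extends to a homeomorphism from $N\times[-\infty,\infty)$ onto $(M\cup M(\infty))\setminus\{\infty\}$, under which $W_{\g v,\g z}$ corresponds to $\exp(\g v\oplus\g z)\times\R$. In particular, each point of $\partial_\infty W_{\g v,\g z}$ is an endpoint of a geodesic of $M$ contained in $W_{\g v,\g z}$.

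\begin{lemma}\label{lem:boundary}
Let $\Sigma$ be a homogeneous submanifold such that $\partial_\infty\Sigma$ has more than one point. Then, up to an isometry of $M$, we have $\partial_\infty\Sigma=\partial_\infty W_{\g v,\g z}$ for some $W_{\g v,\g z}$ with $\dim W_{\g v,\g z}\leq\dim\Sigma$.
\end{lemma}

\begin{proof}
The image of $\Sigma$ is an orbit of a connected Lie subgroup $H$ of the linear group $G$. By the Levi and Iwasawa decompositions, $H=H_1K_1$ with $H_1$ connected and solvable and $K_1$ compact. Replacing $H$ by $H_1$ preserves the ideal boundary of the orbit and does not increase its dimension. So we may assume that $H$ is solvable. Note that all $H$-orbits have the same ideal boundary.

An amenable group of isometries of $M$ fixes a point at infinity or preserves a flat~\cite{AB}, which here is a point or a geodesic. As $H$ is connected and has unbounded orbits, we may thus assume that $\g h\subset\g k_0\oplus\g a\oplus\g n$. The orbits do not lie in horospheres, so $\g h$ contains an element $B+T+X$ with $T\in\g k_0$ and $X\in\g n$.

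The eigenvalues of $\ad(B+T)$ on $\g k_0\oplus\g a$, $\g g_\alpha$ and $\g g_{2\alpha}$ have real parts $0$, $1$ and $2$, respectively. Conjugating by an element of $\exp(\g g_\alpha)$ and then by one of $\exp(\g g_{2\alpha})$, we can therefore arrange that $X=0$. Being invariant under $\ad(B+T)$, the algebra $\g h$ then splits as $\g h_0\oplus\g v\oplus\g z$, with $\g h_0\subset\g k_0\oplus\g a$, $\g v\subset\g g_\alpha$ and $\g z\subset\g g_{2\alpha}$. Hence $[\g v,\g v]\subset\g z$ and $H\cdot o=\exp(\g v\oplus\g z)A\cdot o=W_{\g v,\g z}$.

Finally, a nonzero element of $\R(B+T)\oplus\g v\oplus\g z$ is either $\ad$-nilpotent or has an $\ad$-eigenvalue with nonzero real part. So it lies in no $\g k_x$, and every $H$-orbit has dimension at least $\dim W_{\g v,\g z}$.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $W=W_{\g v,\g z}$, $k=\dim W$ and $\rho=d(\cdot,W)$. Then $W$ is minimal and $\rho$ is smooth on $M\setminus W$. For every $x\in M\setminus W$ and every subspace $\Pi\subset T_xM$ with $\dim\Pi\geq k$,
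\[
\tr_\Pi\Hess(\cosh\rho)\geq\sinh\rho\,\tanh\rho.
\]
\end{lemma}

\begin{proof}
At $o$, let $\xi=V'+Y'$ be a unit normal vector and $X=aB+V+Y$ a tangent vector of $W$, with $V,V'\in\g g_\alpha$ and $Y,Y'\in\g g_{2\alpha}$. By the Koszul formula, the shape operator satisfies
\[
\langle\mathcal A_\xi X,X\rangle=\langle[\xi,X],X\rangle=\langle[V',V],Y\rangle.
\]
This expression is bounded in absolute value by $2|V||Y|\leq|X|^2$, changes sign with $V$, and does not involve $a$. So the eigenvalues $\lambda_1,\dots,\lambda_k$ of $\mathcal A_\xi$ lie in $[-1,1]$, are symmetric about $0$ with multiplicities, and include $0$. In particular, $W$ is minimal.

For $x\in M$, the function $\psi=\cosh d(x,\cdot)$ satisfies $\Hess\psi\geq\psi\langle\cdot,\cdot\rangle$ and $|\nabla\psi|<\psi$. Its restriction to $W$ is therefore a proper function with positive definite Hessian. Hence $x$ has a unique nearest point in $W$, which depends smoothly on $x$, and $\rho$ is smooth off $W$.

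Let $x\notin W$, and let $\sigma\colon[0,\rho]\to M$ be the shortest geodesic from $W$ to $x$, with $\xi=\sigma'(0)$. Given $v\in T_xM$ orthogonal to $\sigma'$, let $J$ be the Jacobi field with $J(\rho)=v$ that arises from a variation through unit speed geodesics normal to $W$. Then $J\perp\sigma'$ and $J(0)\in TW$. The second variation formula and the curvature bound give
\[
\Hess\rho(v,v)\geq-\langle\mathcal A_\xi J(0),J(0)\rangle+\int_0^\rho\bigl(|J'|^2+|J|^2\bigr)\,dt.
\]
Let $y_i$ be the components of $J$ in a parallel orthonormal frame of $(\sigma')^\perp$ whose first $k$ vectors diagonalize $\mathcal A_\xi$ at $t=0$. Put
\[
\mu_i(t)=\frac{\tanh t-\lambda_i}{1-\lambda_i\tanh t}\quad(i\leq k),\qquad\mu_i(t)=\coth t\quad(i>k).
\]
As $\mu_i'+\mu_i^2=1$, we have $(y_i')^2+y_i^2\geq(\mu_iy_i^2)'$. We integrate this, using $\mu_i(0)=-\lambda_i$ for $i\leq k$ and $y_i(0)=0$ for $i>k$, and obtain $\Hess\rho(v,v)\geq\sum_i\mu_i(\rho)y_i(\rho)^2$.

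Thus $\Hess(\cosh\rho)=\cosh\rho\,d\rho^2+\sinh\rho\Hess\rho$ dominates a form with eigenvalues $\mu_i(\rho)\sinh\rho$ for $i\leq k$, and all other eigenvalues equal to $\cosh\rho$. The first $k$ are the smallest, since $\mu_i\leq1$ for $i\leq k$. So the trace over $\Pi$ is at least $\sinh\rho\sum_{i\leq k}\mu_i(\rho)$. Let $\tau=\tanh\rho$. Averaging over $\lambda_i\mapsto-\lambda_i$ and recalling that some $\lambda_i$ is zero, we conclude that
\[
\sum_{i\leq k}\mu_i(\rho)=\sum_{i\leq k}\frac{\tau(1-\lambda_i^2)}{1-\lambda_i^2\tau^2}\geq\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank1}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate.

Assume (3). By Theorem~\ref{th:main}, $S$ is congruent to $W_{\g h}\times S_0$ with $\dim W_{\g h}>0$. Then $\g r\cap\g p\neq0$, since it contains $Z_{\g u}\neq0$ if $\g u\neq0$, and equals $T_oW_{\g h}$ otherwise. The space $\g c$ is orthogonal to $\g r\cap\g p$ and commutes with it. As the rank is one, $\g c=0$. So $S$ is congruent to the properly embedded orbit $W_{\g h}$, and (4) holds with $\Sigma=S$.

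Assume (4). After applying an isometry, we have $\partial_\infty S\subset\partial_\infty W$ for some $W=W_{\g v,\g z}$ with $\dim W\leq\dim S$. This follows from Lemma~\ref{lem:boundary} if $\partial_\infty\Sigma$ has more than one point. Otherwise we take the geodesic $W_{0,0}$.

Let $\rho=d(\cdot,W)$, and suppose that $\rho_0=\rho(q_0)>0$ for some $q_0\in S$. The function $f=\log\cosh\rho$ is $1$-Lipschitz on $M$. By Lemma~\ref{lem:barrier},
\begin{equation}\label{eq:f}
\Delta f+|\nabla^Sf|^2=\frac{\Delta\cosh\rho}{\cosh\rho}\geq\tanh^2\rho_0\qquad\text{on }\{q\in S:\rho(q)\geq\rho_0\}.
\end{equation}
Write $d_x=d(x,\cdot)$ for $x\in M$. As $S$ is minimal and $M$ is homogeneous, there is a constant $\kappa>0$, independent of $x$, such that $\Delta d_x^2\leq\kappa$ wherever $d_x\leq1$. Fix $\varepsilon>0$ with $\kappa\varepsilon+4\varepsilon^2<\tanh^2\rho_0$.

Let $q\in S$ satisfy $\rho(q)\geq\rho_0$, and put $x=\iota(q)$. By properness, $f-\varepsilon d_x^2$ attains its maximum over the subset $\{d_x\leq1\}$ of $S$ at some point $q'$. We have $f(q')\geq f(q)+\varepsilon d_x^2(q')$, so $\rho(q')\geq\rho_0$. If $d_x(q')<1$, then $\Delta f\leq\kappa\varepsilon$ and $|\nabla^Sf|\leq2\varepsilon$ at $q'$, contradicting \eqref{eq:f}. Hence $d_x(q')=1$ and $f(q')\geq f(q)+\varepsilon$.

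Iterating from $q_0$, we obtain points $x_j\in\iota(S)$ with $f(x_j)\to\infty$ and
\[
\varepsilon|i-j|\leq d(x_i,x_j)\leq|i-j|.
\]
By the stability of quasi-geodesics~\cite[Chapter~III.H]{BH}, this sequence stays at bounded distance from a geodesic ray. The endpoint of the ray lies in $\partial_\infty S\subset\partial_\infty W$, so the ray is asymptotic to a geodesic contained in $W$. Then $\rho(x_j)$ is bounded, a contradiction.

Therefore $\iota(S)\subset W$ and $\dim S=\dim W$. The map $\iota$ is a proper local isometry into the simply connected manifold $W$, and hence an isometry onto it. This proves (1).
\end{proof}

We finish with examples showing that the statements cannot be improved.

\begin{remark}\label{rem:sharp}
Apart from $\R H^2$ and $\C H^2$, every symmetric space of noncompact type contains a totally geodesic $\R H^3$ or $\R H^2\times\R$. These contain catenoids~\cite{dCD}, \cite{NR}, and the ball model of $\C H^2$ contains the complex curve $z_1z_2=1/4$. Each of these surfaces is a properly embedded minimal annulus invariant under a circle. The orbit space is a line, so $\mathcal V(r)=2r$. Such a surface cannot satisfy Theorem~\ref{th:main}(a), and in particular it is not homogeneous. Hence Theorems~\ref{th:short} and~\ref{th:main} fail for linear growth.

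The catenoid of $\R H^3$, with $\Sigma=\R H^3$, shows that $\dim\Sigma=\dim S+1$ cannot be allowed in Theorem~\ref{th:rank1}(4). The catenoids of $\R H^2\times\R$ lie at bounded distance from the slice $\Sigma=\R H^2\times\{0\}$. As every space of rank at least two contains a totally geodesic $\R H^2\times\R$, condition (4) forces homogeneity only in rank one.
\end{remark}

\begin{remark}
In higher rank, both factors in Theorem~\ref{th:main} can be nontrivial. If $\g m_\Phi\oplus\g a_\Phi\oplus\g n_\Phi$ is the Langlands decomposition of a parabolic subalgebra, then $\g h=\g a_\Phi\oplus\g n_\Phi$ is admissible, $C_{\g h}$ is the corresponding boundary component, and our extension is that of~\cite{DV}. For a maximal parabolic subalgebra and $M=\mathrm{SL}_3(\C)/\mathrm{SU}(3)$ we get $C_{\g h}=\R H^3$. Let $S_0$ be the universal cover of a closed minimal surface, not totally geodesic, in a hyperbolic $3$-manifold~\cite{Uhlenbeck}. Its extension is a minimal hypersurface with compact orbit space. It is not homogeneous: the squared norm of its second fundamental form differs by a constant from that of $S_0$, which is not identically zero but vanishes at the zeros of the Hopf differential. Thus the connectedness of $\Gamma$ is needed in Theorem~\ref{th:short}.
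\end{remark}

\end{document}
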